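\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\CZ}{\operatorname{CZ}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Linking numbers and the two or infinity theorem for Reeb flows}
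\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu that a possibly degenerate Reeb flow on a closed connected three-manifold has two or infinitely many simple periodic orbits when the first Chern class of the contact structure is torsion. If there are finitely many simple orbits, a linking number estimate forces most curves in a long chain counted by the $U$ map of embedded contact homology to avoid them. One such curve gives an annular Birkhoff section for a nearby nondegenerate flow, and this leaves no room for a third orbit. The proof needs neither holomorphic curves for degenerate contact forms nor Franks's theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The main theorem and its corollaries}

Throughout, $Y$ is a closed connected three-manifold and $\lambda$ is a {\bf contact form} on it. This means that $\lambda\wedge d\lambda$ is a volume form, and we use it to orient $Y$. We write $\xi=\ker\lambda$ for the {\bf contact structure}, oriented by $d\lambda$. The {\bf Reeb vector field} $R$ spans the kernel of $d\lambda$ and is normalized by $\lambda(R)=1$. By a {\bf Reeb orbit} we mean a periodic trajectory of $R$ together with a period, up to time shift. It is {\bf simple} if the period is minimal, so that every Reeb orbit is an iterate $\gamma^m$ of a simple one. It is {\bf irrationally elliptic} if its linearized return map has eigenvalues $e^{\pm2\pi i\theta}$ with $\theta$ real and irrational.

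The purpose of this paper is to give a short proof of the following theorem.

\begin{theorem}
\label{thm:main}
Suppose that $c_1(\xi)\in H^2(Y;\Z)$ is torsion. If $\lambda$ has only finitely many simple Reeb orbits, then it has exactly two, and both are irrationally elliptic.
\end{theorem}

\begin{remark}
No nondegeneracy is assumed. The dichotomy is the main theorem of Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu \cite[Thm.\ 1.1]{CGHHL2}. The last clause is due to the same authors \cite{CGHHL1}, and here it comes out of the same argument.
\end{remark}

The hypothesis holds whenever $H^2(Y;\Z)$ is finite. Taking for $Y$ a three-sphere or the unit tangent bundle of $S^2$, one recovers the following consequences, drawn in \cite{CGHHL2}. The first was conjectured by Hofer, Wysocki and Zehnder \cite{fols}.

\begin{corollary}
On a compact connected hypersurface in $\R^4$ transverse to the radial vector field, the number of closed characteristics is two or infinite.
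\end{corollary}

\begin{corollary}
If a Finsler metric on $S^2$ has finitely many prime closed geodesics, then it has exactly two, and both are irrationally elliptic.
\end{corollary}

\subsection{Earlier work}

Taubes \cite{TaubesW} showed that $\lambda$ always has a Reeb orbit, and Cristofaro-Gardiner and Hutchings \cite{CGH} showed that it has at least two simple ones. Hofer, Wysocki and Zehnder proved the two or infinity dichotomy for strictly convex hypersurfaces \cite{convex} and for generic star-shaped ones \cite{fols}. For nondegenerate contact forms it was proved by Cristofaro-Gardiner, Hutchings and Pomerleano \cite{CGHP} when $c_1(\xi)$ is torsion, and by Colin, Dehornoy and Rechtman \cite{CDR} in general. See \cite{survey} for a recent account.

The work closest to ours is \cite{CGHHL2}, which contains the only earlier proof of the dichotomy in Theorem~\ref{thm:main} that we know. That proof has three stages. First, annular Birkhoff sections are found for nondegenerate perturbations of $\lambda$, using embedded contact homology (ECH) and a case analysis of a ``score'' attached to holomorphic curves. Second, weighted Fredholm theory and uniform asymptotic estimates give a compact moduli space of cylinders for $\lambda$ itself. Third, a theorem of Franks \cite{Franks} is applied to a lift of the flow to this moduli space.

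We keep the framework of the first stage. Chains of curves counted by the $U$ map, and the idea of averaging the $J_0$ index along them, come from Hutchings and Taubes \cite{HT} and from \cite{CGHP}; see also \cite{CGP}. Our choice of perturbation, our use of the discreteness of actions, and our exclusion of breaking follow \cite{CGHP,CGHHL2}. Lemma~\ref{lem:perturb} is due in essence to Bangert \cite{Bangert}, and Lemma~\ref{lem:gap} to Cristofaro-Gardiner and Hutchings \cite{CGH}. All of these steps are proved below, and no result of \cite{CGHHL1} or \cite{CGHHL2} is used.

The linking function of \S\ref{sec:linking} is Hutchings's knot filtration \cite[\S5]{Calabi}, adapted to a weighted link; compare Weiler \cite{Weiler} and Siefring's intersection theory \cite{Siefring}. What we believe to be new is its use to count exceptional curves in a chain (Lemma~\ref{lem:linking}), together with the variation estimate of Lemma~\ref{lem:variation}. These two lemmas replace the score, and they make the second and third stages unnecessary.

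\subsection{Idea of the proof and plan of the paper}

Suppose that $\gamma_1,\dots,\gamma_n$ are all the simple Reeb orbits, and assume for this sketch that $b_1(Y)=0$. Perturb $\lambda$ to a nondegenerate form for which the $\gamma_j$ are still orbits. For large $q$, ECH provides a chain of $q$ holomorphic curves joining orbit sets of action $O(\sqrt q)$.

The linking number with $\gamma_j$ behaves like the action: it is monotone along the chain, and it is $O(\sqrt q)$. It drops by at least one whenever a curve crosses $\gamma_j$. So \emph{only $O(\sqrt q)$ of the $q$ curves cross any of the $\gamma_j$}. A Birkhoff section, on the other hand, crosses every orbit outside its boundary. Hence $n=2$ as soon as a definite fraction of the curves project to annular Birkhoff sections bounded by two of the $\gamma_j$. There is no need to undo the perturbation.

To find such curves, we use the fact that $J_0+2$ bounds the topology of a curve and has average close to $4$. A typical curve has small positive energy, so it changes the multiplicities of at least two of the $\gamma_j$ by a large amount. The variation estimate shows that these two orbits are typically irrationally elliptic. The linking estimate, read modulo one, shows that an end at such an orbit typically contributes $2$ to $J_0+2$. Thus two ends use up the whole average, and most curves are cylinders.

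Section~\ref{sec:prelim} states the published results that we need. Section~\ref{sec:section} constructs the Birkhoff section, and Section~\ref{sec:conclusion} deduces the theorem.

\section{Background on embedded contact homology}
\label{sec:prelim}

General references for this section are \cite{lecture} and \cite[\S2]{CGHP}.

\subsection{Orbit sets and holomorphic curves}

Given a trivialization $\tau$ of $\xi$ along a Reeb orbit $\gamma$, the linearized flow has a {\bf rotation number} $\theta(\gamma)\in\R$. It depends continuously on the linearized flow and satisfies $\theta(\gamma^m)=m\theta(\gamma)$. If the eigenvalues of the return map lie on the unit circle, they are $e^{\pm2\pi i\theta(\gamma)}$. Otherwise $\gamma$ is {\bf hyperbolic} and $2\theta(\gamma)\in\Z$.

In this section $\lambda'=f\lambda$, with $f>0$, is a {\bf nondegenerate} contact form: none of its Reeb orbits has $1$ as an eigenvalue of the return map. Each of its orbits is then irrationally elliptic or hyperbolic, and has Conley--Zehnder index $\CZ_\tau(\gamma)=\floor{\theta(\gamma)}+\ceil{\theta(\gamma)}$.

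An {\bf orbit set} is a finite sum $\alpha=\sum_\gamma m_\gamma(\alpha)\gamma$ of simple orbits with nonnegative integer coefficients. Its {\bf action} is $\A(\alpha)=\int_\alpha\lambda'$. It is an {\bf ECH generator} if $m_\gamma(\alpha)\le1$ for every hyperbolic $\gamma$.

Let $s$ be the first coordinate on $\R\times Y$. An almost complex structure $J$ is {\bf $\lambda'$-compatible} if it is invariant under translation in $s$, takes $\partial_s$ to the Reeb field, and restricts to a $d\lambda'$-compatible complex structure on $\xi$. We consider punctured $J$-holomorphic curves whose ends converge to Reeb orbits as $s\to+\infty$ (positive ends) or $s\to-\infty$ (negative ends). An end converging to $\gamma^a$, with $\gamma$ simple, is called an end {\bf at $\gamma$ of multiplicity $a$}. The curves $\R\times\gamma$ are the {\bf trivial cylinders}.

A {\bf current} is a finite sum of connected somewhere injective curves with positive integer coefficients. We write $\M(\alpha,\beta)$ for the set of currents whose positive and negative ends add up to $\alpha$ and $\beta$. The form $d\lambda'$ is pointwise nonnegative on any $\cC\in\M(\alpha,\beta)$, and its integral is the {\bf energy}
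\[
E(\cC)=\A(\alpha)-\A(\beta).
\]

Consider an end at $\gamma$, of multiplicity $a$, of a connected somewhere injective curve other than $\R\times\gamma$. For large $|s|$ its slices are disjoint from $\gamma$, and they have a winding number $\wind\in\Z$ around $\gamma$ with respect to $\tau$. By \cite{props1} and \cite[\S3]{props2}, see also \cite[\S5.1]{lecture},
\begin{equation}
\label{eqn:wind}
\wind\le a\theta(\gamma)\ \text{ at a positive end},\qquad
\wind\ge a\theta(\gamma)\ \text{ at a negative end}.
\end{equation}

\subsection{Curves of low index and the partition conditions}

The {\bf ECH index} $I(\cC)\in\Z$ of $\cC\in\M(\alpha,\beta)$ depends only on $\alpha$, $\beta$ and the relative homology class of $\cC$, and it is additive under concatenation. We write $\ind$ for the Fredholm index and $c_\tau$ for the relative first Chern number of $\xi$. A cylinder with positive end $\gamma_+^a$ and negative end $\gamma_-^b$ has
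\begin{equation}
\label{eqn:ind}
\ind=2c_\tau+\CZ_\tau(\gamma_+^a)-\CZ_\tau(\gamma_-^b).
\end{equation}
For the rest of this section $J$ is generic.

\begin{proposition}[{\cite[Prop.\ 3.7]{lecture}}]
\label{prop:low}
Every $\cC\in\M(\alpha,\beta)$ has $I(\cC)\ge0$, with equality exactly when $\cC$ is a sum of trivial cylinders. Suppose that $I(\cC)=1$, or that $I(\cC)=2$ and $\alpha,\beta$ are ECH generators. Then $\cC$ is the sum of some trivial cylinders and an embedded curve $C$, which has coefficient one, has no trivial components, and satisfies $\ind(C)=I(C)=I(\cC)$.
\end{proposition}

Fix a base point $y\in Y$ lying on no Reeb orbit. A {\bf $U$-curve} is a current of ECH index $2$ between ECH generators which passes through $(0,y)$. The curve $C$ given by Proposition~\ref{prop:low} is its {\bf nontrivial component}. It contains $(0,y)$, and it is connected by \cite[Lem.\ 2.6(b)]{HT}.

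We need only one consequence of the partition conditions.

\begin{lemma}
\label{lem:partition}
Let $C$ be as in Proposition~\ref{prop:low}, and suppose that it has an end of multiplicity $a$ at an orbit $\gamma$ with rotation number $\theta$. Then for all integers $0<a'<a$,
\[
\frac{\floor{a'\theta}}{a'}<\frac{\floor{a\theta}}{a}\ \text{ if the end is positive},\qquad
\frac{\ceil{a'\theta}}{a'}>\frac{\ceil{a\theta}}{a}\ \text{ if it is negative}.
\]
\end{lemma}

\begin{proof}
Let $m$ be the total multiplicity of the positive ends at $\gamma$. Consider the upper boundary of the convex hull of the lattice points $(x_1,x_2)$ with $0\le x_1\le m$ and $x_2\le\theta x_1$, and cut it at every lattice point. The partition conditions \cite[\S3.9]{lecture} say that the multiplicities of the positive ends at $\gamma$ are the horizontal lengths of the resulting segments.

Let one segment go from $p$ to $p+(a,h)$. By concavity its slope is at most $\theta$, so $h\le\floor{a\theta}$. The lattice point $p+(a',\floor{a'\theta})$ lies in the convex hull but not on the segment, so it is strictly below the segment. This gives the first inequality. The second follows in the same way, with $-\theta$ in place of $\theta$.
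\end{proof}

\subsection{The $J_0$ index}

For $\cC\in\M(\alpha,\beta)$ put
\begin{equation}
\label{eqn:J0def}
J_0(\cC)=I(\cC)-2c_\tau(\cC)-\sum_{\gamma\in\alpha}\CZ_\tau\big(\gamma^{m_\gamma(\alpha)}\big)+\sum_{\gamma\in\beta}\CZ_\tau\big(\gamma^{m_\gamma(\beta)}\big)\in\Z.
\end{equation}

\begin{proposition}[{\cite[Lem.\ 3.5]{HT}, see also \cite[\S2.6]{CGHP}}]
\label{prop:J0}
Let $\cC$ be a $U$-curve whose nontrivial component has genus $g$ and $e$ ends. Let $e_0$ be the number of these ends at orbits $\gamma$ such that $\cC$ contains $\R\times\gamma$. Then
\[
J_0(\cC)+2\ge 2g+e+e_0.
\]
\end{proposition}

In the cited statement, $r\ge1$ ends of the same sign at $\gamma$ contribute $2r$ to the right side if $\cC$ contains $\R\times\gamma$, and $2r-1$ otherwise. We have only weakened $2r-1$ to $r$.

\subsection{Chains of $U$-curves}

ECH is the homology of a complex over $\Z/2$ spanned by the ECH generators, and counting $U$-curves defines a chain map $U$. Suppose that $c_1(\xi)$ is torsion. By Taubes's isomorphism with Seiberg--Witten Floer cohomology \cite{TaubesECH} and results of Kronheimer and Mrowka \cite{KM}, the part of ECH generated by nullhomologous orbit sets contains nonzero homogeneous classes $\sigma_0,\sigma_1,\dots$ with $U\sigma_{q+1}=\sigma_q$; see \cite[\S2.4 and App.\ A]{CGHP}.

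The spectral invariant $c_{\sigma_q}(\lambda')$ is the least $L$ such that $\sigma_q$ is represented by a sum of generators of action at most $L$. It extends to a $C^0$-continuous function on all contact forms $f\lambda$ with $f>0$, by \cite{qech}. The Weyl law \cite[Thm.\ 1.3]{CGHR} gives $c_{\sigma_q}(\lambda)=O(\sqrt q)$.

\begin{proposition}
\label{prop:chain}
Suppose that $c_1(\xi)$ is torsion. There are numbers $L_q\ge1$, with $L_q/q\to0$, having the following property. Given $q$, if $f$ is sufficiently $C^0$-close to $1$, then for any base point and generic $J$ there are nullhomologous ECH generators $\alpha_0,\dots,\alpha_q$ for $\lambda'$ of action at most $L_q$, and $U$-curves $\cC_i\in\M(\alpha_i,\alpha_{i-1})$ for $1\le i\le q$.
\end{proposition}

\begin{proof}
Take $L_q=c_{\sigma_q}(\lambda)+1$. By continuity, $\sigma_q$ is represented for $\lambda'$ by a sum $x$ of generators of action at most $L_q$. Since $U^qx\ne0$, there are generators $\alpha_q,\dots,\alpha_0$ such that $\alpha_q$ occurs in $x$ and $\alpha_{i-1}$ occurs in $U\alpha_i$.
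\end{proof}

\subsection{Cylinders and Birkhoff sections}

A {\bf Birkhoff section} is an embedded open surface $\Sigma\subset Y$, transverse to the Reeb field, with two properties. First, $\Sigma$ is the interior of a compact surface mapping to $Y$ whose boundary circles cover Reeb orbits. Second, every trajectory other than these boundary orbits meets $\Sigma$ in the future and in the past.

\begin{proposition}[{\cite[Prop.\ 3.2]{CGHP}}]
\label{prop:criterion}
Suppose that the nontrivial component $C$ of a $U$-curve is a cylinder with one positive and one negative end, both at elliptic orbits. Suppose that the component of $C$ in the moduli space of holomorphic cylinders is compact modulo translation. Then the projection to $Y$ embeds $C$ as a Birkhoff section.
\end{proposition}

The cited result applies to genus zero curves of Fredholm index $2$ with no ends at positive hyperbolic orbits and no two ends of the same sign at the same orbit. Besides compactness it has two further hypotheses, which hold automatically here. All curves in the component must be embedded, and this follows from Proposition~\ref{prop:low}. The multiplicity $a$ of an end must be coprime to $\floor{a\theta}$ if the end is positive, and to $\ceil{a\theta}$ if it is negative, and this follows from Lemma~\ref{lem:partition}.

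\section{A Birkhoff section for a nondegenerate perturbation}
\label{sec:section}

\subsection{Statement}

From now on $c_1(\xi)$ is torsion and $\lambda$ has finitely many simple Reeb orbits $\gamma_1,\dots,\gamma_n$, with periods $T_1,\dots,T_n$. We have $n\ge1$ by \cite{TaubesW}. Let $\cE$ be the set of those $\gamma_j$ that are irrationally elliptic for $\lambda$.

\begin{definition}
The orbit $\gamma_j$ is {\bf balanced} if there is $w\in[0,\infty)^n$ with $w_j>0$ and $\sum_l w_l[\gamma_l]=0$ in $H_1(Y;\R)$.
\end{definition}

If $b_1(Y)=0$, every orbit is balanced. This section is devoted to the following statement.

\begin{proposition}
\label{prop:main}
There is a contact form $\lambda'=f\lambda$, having every $\gamma_j$ as a Reeb orbit, whose flow has an annular Birkhoff section $\Sigma$ such that:
\begin{itemize}
\item[(a)] the two boundary circles of $\Sigma$ cover two distinct balanced orbits in $\cE$;
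\item[(b)] $\Sigma$ is disjoint from every balanced orbit.
\end{itemize}
\end{proposition}

\subsection{Setting up}

\subsubsection{Constants}

Choose open tubular neighborhoods $N_j$ of the $\gamma_j$ with disjoint closures, and let $N$ be their union. On $N_j$ choose oriented coordinates $(t,z)\in\R/\Z\times\C$, with $|z|<1$, such that $\gamma_j=\{z=0\}$ is traversed in the direction of $t$ and the discs $\{t=\mathrm{const}\}$ are tangent to $\xi$ along $\gamma_j$. The coordinate $z$ trivializes $\xi$ along $\gamma_j$. Extend this to a trivialization $\tau$ of $\xi$ over $N$, and use it for all rotation and winding numbers.

We fix the following constants, which depend only on $\lambda$.
\begin{itemize}
\item $B$ is a positive integer with $B\theta(\gamma_j)\in\Z$ for all $\gamma_j\notin\cE$.
\item $\ell=\frac12\min_jT_j$ and $T=1+B\max_jT_j$.
\item $M=\max\{100B^2,\,2T/\ell\}$.
\item $\epsilon\in(0,\ell)$ is so small that for $v\in\Z^n$,
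\begin{equation}
\label{eqn:epsilon}
0<\sum_jv_jT_j<2\epsilon\quad\Longrightarrow\quad |v_j|>M\text{ for at least two indices }j.
\end{equation}
\end{itemize}
Such an $\epsilon$ exists because the sums $\sum_jv_jT_j$ in which at most one $|v_j|$ exceeds $M$ form a finite union of arithmetic progressions.

\subsubsection{The perturbations}

Choose nondegenerate forms $\lambda_k=f_k\lambda$, with $f_k\to1$ in $C^\infty$, such that $f_k=1$ and $df_k=0$ along each $\gamma_j$. To obtain them, first adjust the normal Hessian of $f_k$ along $\gamma_j$ so that all iterates of $\gamma_j$ become nondegenerate. Then apply the usual genericity argument, with perturbations supported away from the $\gamma_j$, to the remaining orbits. The Reeb field $R_k$ of $\lambda_k$ equals $R$ along $\gamma_j$, so $\gamma_j$ is an orbit of $\lambda_k$ with period $T_j$.

Choose base points $y_k\in Y\setminus N$ lying on no Reeb orbit of $\lambda_k$. Choose generic $\lambda_k$-compatible structures $J_k$ that converge in $C^\infty$ to a $\lambda$-compatible one.

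\begin{lemma}[cf.\ {\cite[Prop.\ 1]{Bangert}}]
\label{lem:perturb}
Given $L,\delta>0$, the following holds for large $k$. Every simple orbit $\gamma$ of $\lambda_k$ with action at most $L$ lies in some $N_j$ and is homotopic there to $\gamma_j^d$, with $1\le d\le B$. Its action and rotation number are within $\delta$ of those of the $\lambda$-orbit $\gamma_j^d$. If $\gamma_j\in\cE$, then $\gamma=\gamma_j$.
\end{lemma}

\begin{proof}
By Arzel\`a--Ascoli, any sequence of such orbits with $k\to\infty$ has a subsequence converging in $C^\infty$ to some $\gamma_j^d$. The actions and rotation numbers converge as well. It remains to bound $d$ and to prove the last assertion along such a subsequence.

Let $\phi_k\to\phi$ be the return maps on a disc transverse to $\gamma_j$. They all fix the center $0$. Put $P=D\phi(0)$. Our orbits give points $x_k\to0$ of least period $d$ under $\phi_k$. If $\gamma_j\in\cE$, then $P^d-1$ is invertible, and $0=\phi_k^d(x_k)-x_k=(P^d-1)x_k+o(|x_k|)$ forces $x_k=0$ for large $k$.

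Otherwise let $r=\gcd(d,B)$, and suppose that $r<d$. Then $u_k=\phi_k^r(x_k)-x_k$ is nonzero, and a telescoping sum gives
\[
0=\sum_{l=0}^{d/r-1}\big(\phi_k^{rl}(x_k+u_k)-\phi_k^{rl}(x_k)\big)=\sum_{l=0}^{d/r-1}P^{rl}u_k+o(|u_k|).
\]
So $\sum_lP^{rl}$ is singular, and $P$ has an eigenvalue $\mu$ with $\mu^d=1$ and $\mu^r\ne1$. But $\mu=e^{\pm2\pi i\theta(\gamma_j)}$ also satisfies $\mu^B=1$, whence $\mu^r=1$. This contradiction shows that $d$ divides $B$.
\end{proof}

\subsubsection{A lower bound on energy}

The next lemma is contained in the proof of \cite[Lem.\ 3.1(b)]{CGH}, where it is derived from a compactness theorem for currents. We give a direct argument.

\begin{lemma}
\label{lem:gap}
Given $L$, there is $\hbar>0$ such that the following holds for large $k$. Every embedded $J_k$-holomorphic curve $C$ through $(0,y_k)$ whose positive ends have total action at most $L$ satisfies $E(C)\ge\hbar$.
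\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are such curves $C_k$ with $E(C_k)\to0$ and $y_k\to y\notin N$. Use the metric $ds^2+\lambda_k^2+d\lambda_k(\cdot,J_k\cdot)$, for which the area form of $C_k$ is $ds\wedge\lambda_k+d\lambda_k$. By Stokes' theorem, the integral of $\lambda_k$ over a regular slice $C_k\cap\{s=\mathrm{const}\}$ is at most $L$. So $C_k$ has area at most $2L+E(C_k)$ in $W=(-1,1)\times Y$. After passing to a subsequence, the area measures converge weakly to a measure $\nu$ on $W$ of mass at most $2L$.

For $h\in C_c^\infty(W)$, write $dh=(\partial_sh)\,ds+(R_kh)\,\lambda_k+\zeta$, where $\zeta$ annihilates $\partial_s$ and $R_k$. The pointwise squared norm of $\zeta|_{C_k}$ is at most a constant times the density of $d\lambda_k|_{C_k}$. Hence in the identities
\[
\int_{C_k}dh\wedge ds=0,\qquad\int_{C_k}d(h\lambda_k)=0,
\]
all terms containing $\zeta$ or $d\lambda_k$ tend to zero, by Cauchy--Schwarz. In the limit, $\int Rh\,d\nu=\int\partial_sh\,d\nu=0$. Thus $\nu$ is invariant under the flow $\varphi^t$ of $R$, and under translations in $s$ within $W$.

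Let $D_r$ be the disc of radius $r$ about $y$ in a fixed transversal, and let $Q_r=[-r,r]\times\varphi^{[-r,r]}(D_r)$. The monotonicity lemma \cite[\S4.3]{Sikorav}, applied to $C_k$ at $(0,y_k)$, gives $c>0$ with $\nu(Q_r)\ge cr^2$ for all small $r$. The trajectory of $y$ is not periodic, so for any $t_0>0$ the segment $\varphi^{[-1,t_0+1]}(y)$ has an embedded flow box. For small $r$ we can therefore find at least $t_0/(20r^2)$ disjoint copies of $Q_r$ in $W$, by moving it along $\partial_s$ and $R$ in steps of $3r$. This gives $2L\ge ct_0/20$ for every $t_0$, which is absurd.
\end{proof}

\subsubsection{The chain}
\label{sec:chain}

We make the remaining choices in the following order. Take a large integer $q$, to be specified in \S\ref{sec:together}, and put $L=L_q$. Take $\hbar$ from Lemma~\ref{lem:gap}, and take $0<\delta<\min\{1,\ell\}$ with
\begin{equation}
\label{eqn:delta}
2\delta L/\ell<\min\{1/B,\hbar,\epsilon\}.
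\end{equation}
Then take $k$ so large that Proposition~\ref{prop:chain} and Lemmas~\ref{lem:perturb} and~\ref{lem:gap} apply. We also take it so large that the orbits in $\cE$ remain elliptic for $\lambda_k$; by nondegeneracy, their rotation numbers are then still irrational.

We obtain nullhomologous generators $\alpha_0,\dots,\alpha_q$ and $U$-curves $\cC_i\in\M(\alpha_i,\alpha_{i-1})$ for $\lambda_k$. Let $C_i$ be the nontrivial component of $\cC_i$, and let $e(C_i)$ be its number of ends. From here on, actions and rotation numbers refer to $\lambda_k$, and $O(L)$ denotes a quantity bounded by $L$ times a constant \emph{independent of $q$ and $k$}.

By Lemma~\ref{lem:perturb}, every simple orbit of action at most $L$ has action in $[\ell,T]$. Its rotation number and its class in $H_1(N)\cong\Z^n$ are bounded independently of $q$ and $k$. In particular,
\begin{equation}
\label{eqn:mass}
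\sum_\gamma m_\gamma(\alpha_i)\le L/\ell\qquad(0\le i\le q).
\end{equation}

\subsection{Three estimates along the chain}

\subsubsection{Topological complexity}

\begin{lemma}
\label{lem:total}
We have $\sum_{i=1}^q\big(J_0(\cC_i)+2\big)=4q+O(L)$. In particular, $\sum_{i=1}^qe(C_i)\le4q+O(L)$.
\end{lemma}

\begin{proof}
The relative class $c_1(\xi,\tau)\in H^2(Y,N;\R)$ maps to zero in $H^2(Y;\R)$, since $c_1(\xi)$ is torsion. It is therefore the coboundary of a class $\kappa\in H^1(N;\R)$, and $c_\tau(\cC_i)=\kappa(\alpha_i)-\kappa(\alpha_{i-1})$. So by \eqref{eqn:J0def},
\[
J_0(\cC_i)+2=4-F(\alpha_i)+F(\alpha_{i-1}),\qquad\text{where }F(\alpha)=2\kappa(\alpha)+\sum_{\gamma\in\alpha}\CZ_\tau\big(\gamma^{m_\gamma(\alpha)}\big).
\]
The sum over $i$ telescopes, and $F(\alpha_i)=O(L)$ by \eqref{eqn:mass} and the bounds preceding it. The second assertion follows from Proposition~\ref{prop:J0}.
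\end{proof}

\subsubsection{Linking numbers}
\label{sec:linking}

Note that if some $C_i$ has an end at $\gamma_j$, then $\gamma_j$ is balanced. Indeed, $\gamma_j$ occurs in one of the nullhomologous orbit sets $\alpha_i$, $\alpha_{i-1}$, and every orbit in these sets is homologous to a positive multiple of some $\gamma_l$.

The following lemma is the heart of the proof.

\begin{lemma}
\label{lem:linking}
For all but $O(L)$ indices $i$, both of the following hold.
\begin{itemize}
\item[(a)] $C_i$ is disjoint from $\R\times\gamma_j$ for every balanced $\gamma_j$.
\item[(b)] If $C_i$ has an end at an orbit $\gamma_j\in\cE$, then $\cC_i$ contains $\R\times\gamma_j$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: a linking function.} Adding up relations, we find $w\in[0,\infty)^n$ with $\sum_jw_j[\gamma_j]=0$ and with $w_j>0$ exactly when $\gamma_j$ is balanced. Let $K$ be the union of the balanced orbits. By duality, there is a class in $H^1(Y\setminus K;\R)$ taking the value $w_j$ on the meridian of each $\gamma_j\subset K$. Represent it by a closed $1$-form $\eta$ such that near each $\gamma_j\subset K$,
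\[
\eta=\frac{w_j}{2\pi}\,d\arg z+c_j\,dt
\]
for a constant $c_j$. These choices are independent of $q$ and $k$.

Write $\theta_j$ for the rotation number of $\gamma_j$ as an orbit of $\lambda_k$. For a simple orbit of $\lambda_k$ define
\[
\Lambda(\gamma)=\int_\gamma\eta\quad\text{if }\gamma\not\subset K,\qquad\Lambda(\gamma_j)=w_j\theta_j+c_j\quad\text{if }\gamma_j\subset K,
\]
and extend $\Lambda$ additively to orbit sets. The fields $R_k$ are tangent to $\gamma_j$ and bounded in $C^1$, so $|dz(R_k)|\le\mathrm{const}\cdot|z|$ near $\gamma_j$. Hence $\eta(R_k)$ is bounded on $Y\setminus K$, uniformly in $k$. It follows that $\Lambda(\alpha_i)=O(L)$.

\smallskip
\emph{Step 2: monotonicity.} For $\gamma_j\subset K$ put
\begin{equation}
\label{eqn:iota}
\iota_j(C_i)=\#\big(C_i\cap(\R\times\gamma_j)\big)+\sum_{+}(a\theta_j-\wind)+\sum_{-}(\wind-a\theta_j).
\end{equation}
Here $\#$ is the algebraic intersection number, the two sums run over the positive and the negative ends of $C_i$ at $\gamma_j$, and $a$ is the multiplicity of the end. Every term is nonnegative, by positivity of intersections and \eqref{eqn:wind}.

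Truncate the ends of $C_i$, remove small discs around its finitely many intersections with $\R\times K$, and apply Stokes' theorem to $\eta$. The integral of $\eta$ around a disc centered on $\R\times\gamma_j$ is $w_j$ times the local intersection number. Over a slice of an end at $\gamma\not\subset K$ it is $a\Lambda(\gamma)$. Over a slice of an end at $\gamma_j\subset K$ it is
\[
w_j\wind+c_ja=a\Lambda(\gamma_j)-w_j(a\theta_j-\wind).
\]
The trivial cylinders in $\cC_i$ contribute equally to $\alpha_i$ and $\alpha_{i-1}$, so we obtain
\[
\Lambda(\alpha_i)-\Lambda(\alpha_{i-1})=\sum_{\gamma_j\subset K}w_j\,\iota_j(C_i).
\]
Summing over $i$ and using Step 1 gives
\begin{equation}
\label{eqn:iotasum}
\sum_{i=1}^q\iota_j(C_i)=O(L)\qquad\text{for each balanced }\gamma_j.
\end{equation}
If $C_i$ meets $\R\times\gamma_j$, then $\iota_j(C_i)\ge1$. So (a) fails for only $O(L)$ indices.

\smallskip
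\emph{Step 3: reduction modulo one.} Fix a balanced $\gamma_j\in\cE$, and define
\[
x_0=\theta_j\,m_{\gamma_j}(\alpha_0),\qquad x_i=x_{i-1}+\iota_j(C_i).
\]
This sequence is nondecreasing, and $x_q-x_0=O(L)$ by \eqref{eqn:iotasum}. Since intersection and winding numbers are integers, \eqref{eqn:iota} shows that $x_i\equiv\theta_j\,m_{\gamma_j}(\alpha_i)\pmod1$ for all $i$.

Suppose that (b) fails for $i$ and $\gamma_j$. Then $C_i$ has an end at $\gamma_j$ and $\theta_j$ is irrational, so $x_{i-1}<x_i$. Moreover $\cC_i$ does not contain $\R\times\gamma_j$, so the multiplicities of the positive ends of $C_i$ at $\gamma_j$ add up to $m_{\gamma_j}(\alpha_i)$. Therefore
\[
x_i-\sum_+(a\theta_j-\wind)
\]
is an integer, and by \eqref{eqn:iota} it lies in $[x_{i-1},x_i]$. There are $O(L)$ integers in $[x_0,x_q]$, and each lies in at most two of the intervals $[x_{i-1},x_i]$ of positive length. So (b) fails for only $O(L)$ indices.
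\end{proof}

\subsubsection{Variation of the multiplicities outside $\cE$}

For a simple orbit $\gamma$ of $\lambda_k$, put
\[
\Delta_i(\gamma)=m_\gamma(\alpha_i)-m_\gamma(\alpha_{i-1}),\qquad\text{and let}\qquad V_i=\sum_{\gamma\notin\cE}|\Delta_i(\gamma)|.
\]
The sum includes all the new orbits created by the perturbation. We have no bound on their number, and we will not need one.

\begin{lemma}
\label{lem:variation}
We have $\sum_{i=1}^qV_i\le8Bq+O(L)$.
\end{lemma}

\begin{proof}
Let $\gamma\notin\cE$ be a simple orbit of action at most $L$, with rotation number $\theta$. By Lemma~\ref{lem:perturb}, $|\theta-p/B|\le\delta$ for some integer $p$. Let $e_\gamma(C_i)$ be the number of ends of $C_i$ at $\gamma$.

Suppose first that $\theta\ge p/B$, and let $a$ be the multiplicity of a positive end of $C_i$ at $\gamma$. Since $a\le L/\ell$, \eqref{eqn:delta} gives $Ba\theta<ap+1$, and so $B\floor{a\theta}\le ap$. Thus
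\[
\frac{\floor{a\theta}}{a}\le\frac pB\le\frac{\floor{B\theta}}{B},
\]
and Lemma~\ref{lem:partition} forces $a\le B$. Consequently $\Delta_i(\gamma)\le Be_\gamma(C_i)$, and
\[
|\Delta_i(\gamma)|=2\max\{\Delta_i(\gamma),0\}-\Delta_i(\gamma)\le2Be_\gamma(C_i)-\Delta_i(\gamma).
\]
If instead $\theta<p/B$, the same argument bounds the multiplicities of the negative ends by $B$, and gives $|\Delta_i(\gamma)|\le2Be_\gamma(C_i)+\Delta_i(\gamma)$.

In either case the last term telescopes, so
\[
\sum_{i=1}^q|\Delta_i(\gamma)|\le2B\sum_{i=1}^qe_\gamma(C_i)+m_\gamma(\alpha_0)+m_\gamma(\alpha_q).
\]
Now sum over $\gamma$, and use Lemma~\ref{lem:total} and \eqref{eqn:mass}.
\end{proof}

\subsection{Assembling the estimates}
\label{sec:together}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
\emph{Step 1: choosing a curve.} Call an index $i$ {\bf good} if it satisfies (a) and (b) of Lemma~\ref{lem:linking}, and also
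\[
E(C_i)<\epsilon\qquad\text{and}\qquad V_i\le100B.
\]
The energies add up to at most $L$, so the first inequality fails for at most $L/\epsilon$ indices. By Lemma~\ref{lem:variation}, the second fails for at most $0.08q+O(L)$ indices. Since $L_q/q\to0$, we can fix $q$ so large that at least $0.9q$ indices are good and the sum of the numbers $J_0(\cC_i)+2$ in Lemma~\ref{lem:total} is less than $4.5q$. These numbers are nonnegative integers by Proposition~\ref{prop:J0}. So some good index $i$ has
\begin{equation}
\label{eqn:four}
J_0(\cC_i)+2\le4.
\end{equation}
Fix such an index, and write $C=C_i$.

\smallskip
\emph{Step 2: $C$ is a cylinder.} Let $v\in\Z^n$ be the class of $\alpha_i-\alpha_{i-1}$ in $H_1(N)$. By Lemma~\ref{lem:perturb} and \eqref{eqn:mass}, the number $\sum_jv_jT_j$ is within $2\delta L/\ell$ of $E(C)$. Since $\hbar\le E(C)<\epsilon$, it follows from \eqref{eqn:delta} that $0<\sum_jv_jT_j<2\epsilon$. So by \eqref{eqn:epsilon}, at least two of the $|v_j|$ exceed $M$. After relabeling, these include $|v_1|$ and $|v_2|$.

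If $\gamma_j\notin\cE$, then Lemma~\ref{lem:perturb} gives $|v_j|\le BV_i\le M$. Hence $\gamma_1,\gamma_2\in\cE$. By the same lemma, $v_j=\Delta_i(\gamma_j)$ for $j=1,2$. So $C$ has ends at both $\gamma_1$ and $\gamma_2$, and in particular both are balanced.

Since $i$ is good, $\cC_i$ contains the trivial cylinders over $\gamma_1$ and $\gamma_2$. In the notation of Proposition~\ref{prop:J0}, this means that $e\ge e_0\ge2$. Then \eqref{eqn:four} forces $g=0$ and $e=2$, so $C$ is a cylinder. Its ends have opposite signs because $0<E(C)<\ell$. We may assume that the positive end is $\gamma_1^a$ and the negative end is $\gamma_2^b$, where $a,b>M$.

\smallskip
\emph{Step 3: compactness.} We claim that the component of $C$ in the moduli space of $J_k$-holomorphic cylinders is compact modulo translation. By SFT compactness \cite{BEHWZ}, any sequence in this component has a subsequence converging to a building. The building has genus zero, and it has the same two ends, relative homology class and total energy as $C$. All orbits in it have action at most $L$, and hence at least $\ell$.

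Every nonconstant component of the building has a positive end. It also has a negative end, since otherwise its energy would be at least $\ell>E(C)$. As the genus is zero and there are only two outer ends, each level consists of a single cylinder with one end of each sign. By stability, no level covers a trivial cylinder. The ECH indices of the levels add up to $2$. So by Proposition~\ref{prop:low}, if there is more than one level, then there are exactly two, and each is an embedded cylinder with $\ind=I=1$.

Suppose this happens, and let $\gamma^m$ be the orbit between the two levels, with $\gamma$ simple. Since $\CZ_\tau(\gamma_1^a)$ is odd, \eqref{eqn:ind} shows that $\CZ_\tau(\gamma^m)$ is even. Hence $\gamma$ is hyperbolic and $2\theta(\gamma)\in\Z$. Applying Lemma~\ref{lem:partition} to the lower level with $a'=2$ rules out $m>2$. Therefore
\[
\A(\gamma^m)\le2T\le M\ell<\A(\gamma_2^b),
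\]
so the lower level has negative energy. This contradiction proves the claim.

\smallskip
By Proposition~\ref{prop:criterion}, $C$ projects to an annular Birkhoff section $\Sigma$ for $\lambda'=\lambda_k$. Step 2 gives assertion (a), and assertion (b) holds because $i$ is good.
\end{proof}

\section{Two or infinitely many orbits}
\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda'$ and $\Sigma$ be given by Proposition~\ref{prop:main}, with boundary orbits $\gamma_1,\gamma_2\in\cE$.

We first show that every $\gamma_j$ is balanced; this is automatic if $b_1(Y)=0$. The annulus $\Sigma$ is properly embedded in $X=Y\setminus(\gamma_1\cup\gamma_2)$, and the Reeb flow of $\lambda'$ identifies $X$ with the mapping torus of the first return map of $\Sigma$. So $H_1(X;\R)$ is spanned by the core circle of $\Sigma$ together with any loop that has nonzero intersection number with $\Sigma$. A meridian of $\gamma_1$ is such a loop. In $Y$ this meridian bounds, and the core of $\Sigma$ is homologous to a multiple of $\gamma_1$. Since $H_1(X;\R)\to H_1(Y;\R)$ is onto, $[\gamma_1]$ spans $H_1(Y;\R)$.

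Given $j\neq1$, write $[\gamma_j]=r[\gamma_1]$ with $r\in\R$. Take a relation $\sum_lw_l[\gamma_l]=0$ with all $w_l\ge0$ and $w_1>0$, and add to it a small positive multiple of the relation $[\gamma_j]-r[\gamma_1]=0$. The coefficients remain nonnegative, and that of $[\gamma_j]$ becomes positive. So $\gamma_j$ is balanced.

Now suppose that $\lambda$ has a third simple orbit $\gamma_3$. It is also an orbit of $\lambda'$, and it is not a boundary orbit of the Birkhoff section $\Sigma$, so it meets $\Sigma$. But $\gamma_3$ is balanced, so this contradicts Proposition~\ref{prop:main}(b). Hence $\gamma_1$ and $\gamma_2$ are the only simple Reeb orbits of $\lambda$, and both are irrationally elliptic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bangert} V. Bangert, \textit{On the lengths of closed geodesics on almost round spheres}, Math. Z. {\bf 191} (1986), 549--558.

\bibitem{BEHWZ} F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki and E. Zehnder, \textit{Compactness results in symplectic field theory}, Geom. Topol. {\bf 7} (2003), 799--888.

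\bibitem{CDR} V. Colin, P. Dehornoy and A. Rechtman, \textit{On the existence of supporting broken book decompositions for contact forms in dimension $3$}, Invent. Math. {\bf 231} (2023), 1489--1539.

\bibitem{CGHHL1} D. Cristofaro-Gardiner, U. Hryniewicz, M. Hutchings and H. Liu, \textit{Contact three-manifolds with exactly two simple Reeb orbits}, Geom. Topol. {\bf 27} (2023), 3801--3831.

\bibitem{CGHHL2} D. Cristofaro-Gardiner, U. Hryniewicz, M. Hutchings and H. Liu, \textit{Proof of Hofer-Wysocki-Zehnder's two or infinity conjecture}, arXiv:2310.07636.

\bibitem{CGH} D. Cristofaro-Gardiner and M. Hutchings, \textit{From one Reeb orbit to two}, J. Differential Geom. {\bf 102} (2016), 25--36.

\bibitem{CGHP} D. Cristofaro-Gardiner, M. Hutchings and D. Pomerleano, \textit{Torsion contact forms in three dimensions have two or infinitely many Reeb orbits}, Geom. Topol. {\bf 23} (2019), 3601--3645.

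\bibitem{CGHR} D. Cristofaro-Gardiner, M. Hutchings and V. G. B. Ramos, \textit{The asymptotics of ECH capacities}, Invent. Math. {\bf 199} (2015), 187--214.

\bibitem{CGP} D. Cristofaro-Gardiner and R. Prasad, \textit{Low-action holomorphic curves and invariant sets}, arXiv:2401.14445.

\bibitem{Franks} J. Franks, \textit{Geodesics on $S^2$ and periodic points of annulus homeomorphisms}, Invent. Math. {\bf 108} (1992), 403--418.

\bibitem{props1} H. Hofer, K. Wysocki and E. Zehnder, \textit{Properties of pseudoholomorphic curves in symplectisations I: Asymptotics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 13} (1996), 337--379.

\bibitem{props2} H. Hofer, K. Wysocki and E. Zehnder, \textit{Properties of pseudoholomorphic curves in symplectisations II: Embedding controls and algebraic invariants}, Geom. Funct. Anal. {\bf 5} (1995), 270--328.

\bibitem{convex} H. Hofer, K. Wysocki and E. Zehnder, \textit{The dynamics on three-dimensional strictly convex energy surfaces}, Ann. of Math. {\bf 148} (1998), 197--289.

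\bibitem{fols} H. Hofer, K. Wysocki and E. Zehnder, \textit{Finite energy foliations of tight three-spheres and Hamiltonian dynamics}, Ann. of Math. {\bf 157} (2003), 125--255.

\bibitem{qech} M. Hutchings, \textit{Quantitative embedded contact homology}, J. Differential Geom. {\bf 88} (2011), 231--266.

\bibitem{lecture} M. Hutchings, \textit{Lecture notes on embedded contact homology}, in Contact and symplectic topology, Bolyai Soc. Math. Stud. {\bf 26} (2014), 389--484.

\bibitem{Calabi} M. Hutchings, \textit{Mean action and the Calabi invariant}, J. Mod. Dyn. {\bf 10} (2016), 511--539.

\bibitem{survey} M. Hutchings, \textit{Elementary spectral invariants and three-dimensional Reeb dynamics}, arXiv:2605.12958.

\bibitem{HT} M. Hutchings and C. H. Taubes, \textit{The Weinstein conjecture for stable Hamiltonian structures}, Geom. Topol. {\bf 13} (2009), 901--941.

\bibitem{KM} P. Kronheimer and T. Mrowka, \textit{Monopoles and three-manifolds}, Cambridge University Press, 2007.

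\bibitem{Siefring} R. Siefring, \textit{Intersection theory of punctured pseudoholomorphic curves}, Geom. Topol. {\bf 15} (2011), 2351--2457.

\bibitem{Sikorav} J.-C. Sikorav, \textit{Some properties of holomorphic curves in almost complex manifolds}, in Holomorphic curves in symplectic geometry, Progr. Math. {\bf 117}, Birkh\"auser, 1994, 165--189.

\bibitem{TaubesW} C. H. Taubes, \textit{The Seiberg--Witten equations and the Weinstein conjecture}, Geom. Topol. {\bf 11} (2007), 2117--2202.

\bibitem{TaubesECH} C. H. Taubes, \textit{Embedded contact homology and Seiberg--Witten Floer cohomology I--V}, Geom. Topol. {\bf 14} (2010), 2497--3000.

\bibitem{Weiler} M. Weiler, \textit{Mean action of periodic orbits of area-preserving annulus diffeomorphisms}, arXiv:1810.05091.

\end{thebibliography}

\end{document}
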